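\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=3.3cm,vmargin=30mm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}^1}
\def\GL{\mathrm{GL}(2;\R)}
\def\GLp{\mathrm{GL}^{+}(2;\R)}

\begin{document}

\title[Loci with zero Lyapunov exponents]{Invariant loci with zero Lyapunov exponents: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 30F60, 32G15; Secondary: 37H15}

\begin{abstract}
Grivaux and Hubert found closed invariant loci of meromorphic quadratic differentials, of unbounded dimension, whose Lyapunov exponents all vanish. We reprove their theorem by lifting one explicit homotopy, with no ergodic theory and no variation of Hodge structure.
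\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Lyapunov exponents of the Kontsevich--Zorich cocycle measure how fast cohomology classes grow along the Teichm\"uller flow\footnote{Throughout, the cocycle over $(X,q)$ acts on $\mathrm{H}^1(X,\R)$. Its exponents are the $\lambda_i^+$ of \cite{EKZ}.}. Their sum is computed by the formulas of Kontsevich--Forni \cite{Fo} and Eskin--Kontsevich--Zorich \cite{EKZ}. Forni, Matheus and Zorich \cite[Thm.~35]{FMZ} found Teichm\"uller curves of cyclic covers on which every exponent is zero, and asked for further examples. Grivaux and Hubert \cite{GH} obtained examples of unbounded dimension by pulling back a stratum of genus zero through a covering with three branch points.

\begin{theorem}[Grivaux--Hubert]\label{thm:main}
In every genus $g\geq 1$, the strata of quadratic differentials with at most simple poles contain closed $\GL$-invariant loci of arbitrarily large dimension on which all Lyapunov exponents vanish.
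\end{theorem}

We give an elementary proof of this result and of its precise form \cite[Thm.~2]{GH}, which is Theorem~\ref{thm:precise} below. The argument is as follows. A matrix acts on a flat sphere through a homeomorphism fixing $0$, $1$ and $\infty$. Zooming in at one point deforms this homeomorphism to a linear map, and then to the identity. It therefore has a lift to the covering which acts trivially on cohomology. The existence of the lift shows that the locus is invariant, and its trivial action shows that no cohomology class grows.

\par\medskip
In \cite[Prop.~3]{GH}, the vanishing of the exponents is reached through the derivative of the forgetful map of Teichm\"uller spaces, Forni's $\mathrm{B}$-form, and the Kontsevich--Forni curvature formula on an orbit closure, with the help of \cite{EM} and \cite{CE}. None of these is needed here. Invariance and vanishing come together from the uniqueness of the complex structure on the sphere and the homotopy lifting property. The dimension and closedness of the loci both come from lifting a saddle connection.

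\par\medskip
The loci, and the idea that three branch points keep the covering surface fixed, are due to Grivaux and Hubert. Our contribution is the shorter route, and its ingredients are classical. The lemma of \S\ref{sec:lift} is a form of the triviality of the pure mapping class group of the thrice-punctured sphere \cite[Prop.~2.3]{FM}; we prove what we need by the rescaling trick found in \cite[\S6]{Mi}. In complex dynamics, the same lifting argument produces constant Thurston pullback maps (see McMullen's example in \cite{BEKP}, and \cite{CW}). The push-forward of quadratic differentials, used below for the determinant locus, is also standard there \cite{DH}.

\section{Background material}

\subsection{The linear action and the cocycle}

A half-translation surface $(X,q)$ is a compact connected Riemann surface with a nonzero meromorphic quadratic differential of finite area $\int_X|q|$, that is, with at most simple poles. Its singularities are the zeros and poles of $q$. Elsewhere there are flat charts $\zeta$, unique up to $\zeta\mapsto\pm\zeta+c$, in which $q=d\zeta^2$.

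Composing the flat charts with $A\in\GLp$ defines a half-translation surface $A\cdot(X,q)=(X_A,q_A)$ on the \emph{same topological surface}, with singularities of the same orders. Call a homeomorphism $(X,q)\to(X',q')$ \emph{$A$-affine} if, outside a finite set, it reads $\zeta\mapsto\pm A\zeta+c$ in flat charts. By removal of singularities, this is the same thing as an isomorphism $(X_A,q_A)\to(X',q')$.

\par\medskip
A class $v\in\mathrm{H}^1(X,\R)$ is the real part of a unique holomorphic $1$-form $\alpha$, and its Hodge norm is given by $\|v\|_X^2=\frac i2\int_X\alpha\wedge\bar\alpha$. This norm does not involve $q$, and biholomorphisms preserve it. The Teichm\"uller flow is the action of $a_t=\mathrm{diag}(e^t,e^{-t})$. The Kontsevich--Zorich cocycle is the identification $\mathrm{H}^1(X,\R)=\mathrm{H}^1(X_{a_t},\R)$ given by the common topological surface. Its Lyapunov exponents, for an invariant probability measure, are the values of
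\begin{equation}\label{eq:exp}
\lim_{t\to+\infty}\frac1t\log\|v\|_{X_{a_t}},\qquad v\neq0,
\end{equation}
at almost every $(X,q)$.

As in \cite{GH}, we say that $(X,q)$ lies in the \emph{determinant locus} if $\int_X\alpha\beta\,|q|/q=0$ for all holomorphic $1$-forms $\alpha$ and $\beta$ on $X$.

\subsection{Strata}

Surfaces whose singularities have prescribed orders form a stratum. In genus $g$ with $n$ poles, it is a complex suborbifold of the cotangent bundle of $\mathcal{M}_{g,n}$ (the marked points being unordered). A saddle connection is a straight segment with singular endpoints and no singularity inside. Its period is the integral of $\sqrt q$ along it. We recall two basic facts (see \cite{KMS}, \cite{MS}), which serve only for part (1) of Theorem~\ref{thm:precise}.

\begin{enumerate}
\item[(P)] Saddle connections and closed regular geodesics persist under small deformations in a stratum, and their periods vary holomorphically. Near any point, the periods of suitable saddle connections form an orbifold chart.
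\item[(C)] Let $\ell(q)$ be the length of a shortest saddle connection. A subset of a stratum is relatively compact if and only if the area and $1/\ell$ are bounded on it.
\end{enumerate}

\section{Coverings with three branch points}

Fix a compact connected Riemann surface $Y$ of genus $g$ and a holomorphic map $\pi\colon Y\to\PP$ of degree $d\geq1$ which is unramified over $U=\PP\setminus\{0,1,\infty\}$. We do not assume that $\pi$ is Galois.

\subsection{Lifting homeomorphisms}\label{sec:lift}

\begin{lemma*}
Let $f$ be a homeomorphism of $\PP$ that fixes $0$, $1$ and $\infty$, and is differentiable with positive Jacobian at some point $p\in\C$. Then there is a homeomorphism $F$ of $Y$ such that $\pi\circ F=f\circ\pi$ and $F^*$ is the identity of $\mathrm{H}^1(Y,\R)$.
\end{lemma*}

\begin{proof}
The maps
\[
h_s(z)=\frac{f\bigl(p+s(z-p)\bigr)-f(p)}{s}\quad(0<s\leq1),\qquad h_0(z)=df_p(z-p)
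\]
are homeomorphisms of $\C$, jointly continuous in $(s,z)$. Since $\GLp$ is connected, we can extend the family to $s\in[-1,0]$ by real affine bijections, with $h_{-1}=\mathrm{id}$. The maps
\[
f_s=\frac{h_s-h_s(0)}{h_s(1)-h_s(0)}
\]
are bijections of $\C$ fixing $0$ and $1$. They thus form a homotopy of self-maps of $U$, from $f_{-1}=\mathrm{id}$ to $f_1=f$.

Put $Y^\circ=\pi^{-1}(U)$. Lift the homotopy $f_s\circ\pi$ to $F_s\colon Y^\circ\to Y^\circ$, starting from $F_{-1}=\mathrm{id}$. Then $F=F_1$ is a morphism between the connected coverings $f\circ\pi$ and $\pi$ of $U$. Both have degree $d$, so $F$ is a homeomorphism, and it extends over the punctures to $Y$. It acts trivially on $\mathrm{H}_1(Y^\circ)$, which surjects onto $\mathrm{H}_1(Y)$. Hence it acts trivially on $\mathrm{H}^1(Y,\R)$.
\end{proof}

\subsection{The invariant loci}

Choose positive integers $m_1,\dots,m_r$, with $r\geq0$, and put $k=4+\sum m_i$. Let $\mathcal{S}$ be the space of differentials
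\begin{equation}\label{eq:S}
q=c\,\frac{(z-y_1)^{m_1}\cdots(z-y_r)^{m_r}}{z(z-1)(z-x_1)\cdots(z-x_{k-3})}\,dz^2,
\end{equation}
where $c\neq0$, the $x_j$ and $y_i$ are distinct points of $U$, and the $x_j$ are labelled. This is the stratum of genus zero with zeros of orders $m_i$ and $k$ labelled simple poles, the first three placed at $0$, $1$, $\infty$. It is a complex manifold of dimension $r+k-2$. Labelling is a finite covering, so (P) and (C) hold in $\mathcal{S}$.

At a point of ramification index $e$ over $0$, $1$ or $\infty$, the order of $\pi^*q$ is $e-2$. At all other points $\pi$ preserves orders. So the surfaces $(Y,\pi^*q)$ lie in a single stratum $\mathcal{Q}$, and we have a holomorphic map
\[
\chi\colon\mathcal{S}\to\mathcal{Q},\qquad \chi(q)=(Y,\pi^*q).
\]
As in \cite{GH}, a suborbifold is allowed to have finitely many local branches.

\begin{theorem}\label{thm:precise}
The locus $\mathcal{W}=\chi(\mathcal{S})$ has the following properties.
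\begin{enumerate}
\item The map $\chi$ is a proper immersion. Hence $\mathcal{W}$ is a closed suborbifold of $\mathcal{Q}$ of dimension $r+k-2$.
\item $\mathcal{W}$ is $\GLp$-invariant, projects to the single point $Y$ of $\mathcal{M}_g$, and is contained in the determinant locus.
\item The Kontsevich--Zorich cocycle preserves the Hodge norm along every orbit in $\mathcal{W}$. In particular, all Lyapunov exponents of $\mathcal{W}$ are zero.
\end{enumerate}
\end{theorem}

\begin{proof}
The projection to $\mathcal{M}_g$ is $\{Y\}$ by definition. The three steps below are independent.

\par\medskip\noindent
\emph{Invariance and exponents.} Let $q\in\mathcal{S}$ and $A\in\GLp$, and write $Y_A$ for the Riemann surface underlying $A\cdot(Y,\pi^*q)$. The surface $A\cdot(\PP,q)$ has genus zero, so we can identify it with $\PP$, keeping the first three poles at $0$, $1$, $\infty$. This gives $q'\in\mathcal{S}$ and an $A$-affine homeomorphism $f\colon(\PP,q)\to(\PP,q')$ fixing these three points. Away from the singularities $f$ is smooth with positive Jacobian, so the lemma provides a lift $F$.

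Outside a finite set, $\pi$ pulls flat charts back to flat charts. Hence $F\colon(Y,\pi^*q)\to(Y,\pi^*q')$ is $A$-affine, and
\[
A\cdot\chi(q)=\chi(q')\in\mathcal{W}.
\]
Moreover $F\colon Y_A\to Y$ is biholomorphic and $F^*=\mathrm{id}$, so
\[
\|v\|_{Y_A}=\|F^*v\|_{Y_A}=\|v\|_Y\qquad\text{for all }v\in\mathrm{H}^1(Y,\R).
\]
Taking $A=a_t$, we see that the limit \eqref{eq:exp} exists and is zero at every point of $\mathcal{W}$, for every $v\neq0$.

\par\medskip\noindent
\emph{Determinant locus.} Let $\alpha,\beta$ be holomorphic $1$-forms on $Y$. Summing $\alpha\beta$ over the $d$ local inverses of $\pi$ gives a holomorphic quadratic differential $\varphi$ on $U$, with $\int_U|\varphi|\leq\int_Y|\alpha\beta|<\infty$. So $\varphi$ has at worst three simple poles on $\PP$. A nonzero quadratic differential on $\PP$ has degree $-4$, hence $\varphi=0$. Therefore
\[
\int_Y\alpha\beta\,\frac{|\pi^*q|}{\pi^*q}=\int_{\PP}\varphi\,\frac{|q|}{q}=0.
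\]

\par\medskip\noindent
\emph{Dimension and closedness.} Let $\gamma$ be a saddle connection of $q\in\mathcal{S}$. Take one of its $d$ lifts to $Y$. An endpoint of this lift is singular for $\pi^*q$ unless it has ramification index $2$. Near such a point $\pi$ is the quotient by $\zeta\mapsto-\zeta$ in a flat chart, so the lift continues straight into another lift of $\gamma$. Prolonging in both directions, we obtain a saddle connection or a closed regular geodesic $\tilde\gamma$ made of $j\leq d$ lifts of $\gamma$. With consistent signs,
\[
\int_{\tilde\gamma}\sqrt{\pi^*q}=j\int_\gamma\sqrt q,
\]
and this relation persists as $q$ varies slightly in $\mathcal{S}$. By (P), the coordinates of $q$ are thus locally holomorphic functions of those of $\chi(q)$. So $\chi$ is an immersion.

If $\tilde\gamma$ is a closed regular geodesic, the boundary of its maximal cylinder contains a saddle connection no longer than $\tilde\gamma$. (The boundary is nonempty because $\pi^*q$ has poles above $x_1$.) In both cases, choosing $\gamma$ shortest gives $\ell(\pi^*q)\leq d\,\ell(q)$. Since $\chi$ multiplies areas by $d$, criterion (C) shows that $\chi$ is proper.
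\end{proof}

\begin{remark*}
The matrix $\mathrm{diag}(1,-1)$ sends a surface to its complex conjugate, so for general $Y$ invariance has to be understood under $\GLp$. If $(Y,\pi)$ is defined over $\R$, the conjugate of $\chi(q)$ is the image under $\chi$ of the differential obtained by conjugating $c$, $x_j$ and $y_i$ in \eqref{eq:S}. In that case $\mathcal{W}$ is invariant under all of $\GL$.
\end{remark*}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=2g+1$, let $Y$ be the compact Riemann surface of $w^d=z(z-1)$, and let $\pi=z$. This covering is defined over $\R$, totally ramified over $0$, $1$, $\infty$, and unramified elsewhere. By the Riemann--Hurwitz formula, $Y$ has genus $g$. Take $m_1=\dots=m_r=1$. By Theorem~\ref{thm:precise} and the remark,
\[
\mathcal{W}\subset\mathcal{Q}\bigl((2g-1)^3,\,1^{dr},\,(-1)^{d(r+1)}\bigr)
\]
is closed and $\GL$-invariant, and all its exponents vanish. Its dimension is $2r+2$, where $r$ is arbitrary.
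\end{proof}

\begin{thebibliography}{BEKP}

\bibitem[BEKP]{BEKP}
X.~Buff, A.~Epstein, S.~Koch and K.~Pilgrim, \emph{On Thurston's pullback map}, in: Complex dynamics: families and friends, A K Peters, 2009; arXiv:1105.1763.

\bibitem[CE]{CE}
J.~Chaika and A.~Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. \textbf{9} (2015), 1--23.

\bibitem[CW]{CW}
G.~Cui and Y.~Wang, \emph{Rational maps with constant Thurston pullback mapping}, arXiv:2507.04215.

\bibitem[DH]{DH}
A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[EKZ]{EKZ}
A.~Eskin, M.~Kontsevich and A.~Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES \textbf{120} (2014), 207--333.

\bibitem[EM]{EM}
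A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\mathrm{SL}(2,\R)$ action on moduli space}, Publ. Math. IH\'ES \textbf{127} (2018), 95--324.

\bibitem[FM]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fo]{Fo}
G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002), 1--103.

\bibitem[FMZ]{FMZ}
G.~Forni, C.~Matheus and A.~Zorich, \emph{Square-tiled cyclic covers}, J. Mod. Dyn. \textbf{5} (2011), 285--318.

\bibitem[GH]{GH}
J.~Grivaux and P.~Hubert, \emph{Loci in strata of meromorphic differentials with fully degenerate Lyapunov spectrum}, arXiv:1307.3481.

\bibitem[KMS]{KMS}
S.~Kerckhoff, H.~Masur and J.~Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. \textbf{124} (1986), 293--311.

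\bibitem[MS]{MS}
H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. \textbf{134} (1991), 455--543.

\bibitem[Mi]{Mi}
J.~Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

\end{thebibliography}

\end{document}
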